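# Particle production in HRG with a rigorously bounded EoS and arbitrarily deformable hadrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a hadron resonance gas (HRG) whose baryons keep their volumes but change shape according to an arbitrary law. In the excluded volume (EV) equation of state (EoS), this freedom has been represented by a fitted factor $\zeta$ multiplying the baryon volume. We start instead from the full many-body partition function and use an exact sum rule to derive a thermodynamically consistent EoS with no such factor. This EoS is a lower bound on the true pressure at every density, and we bound its error explicitly. The same sum rule proves, at all densities, that $\zeta\ge1$ for all shapes and that $\zeta\le4$ for every mixture of rigid spheres. Both constants are optimal. For arbitrary shapes of volume $v$ and ideal-gas density $z$ we prove $\zeta\ge(1-e^{-4vz})/(vz)$, and we extend this to mixtures. At LHC freeze-out, with bag model volumes and a proton radius of 0.59 fm, it requires $\zeta\ge3.42$. The value 3.1 reported by Mir *et al.* therefore cannot be caused by deformation.

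## I. INTRODUCTION

The hadron yields measured in ultra-relativistic heavy-ion collisions are fixed at chemical freeze-out, and a thermal gas of hadrons and resonances describes them well [1]. Baryons repel each other at short distances. This repulsion is usually included through the EV-HRG model of Rischke *et al.* [2], in which each particle removes a fixed amount from the volume of an ideal gas. The prescription is exact for rods on a line [3]. In three dimensions it is an ansatz.

Mir *et al.* [4] applied this model to baryons that are incompressible but deformable. They gave a baryon of volume $v_i$ the excluded volume $\zeta v_i$, identifying $\zeta=4$ with rigid spheres and $\zeta=1$ with fully deformable baryons. Their preferred fit has a proton radius $r=0.59$ fm and $\zeta=3.1\pm0.09$, which they read as evidence of partial deformability. Neither the range of $\zeta$ nor its relation to shape was derived.

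More refined treatments of the repulsion include crossterms models [5], Carnahan–Starling models [6], induced surface and curvature tensions [7,8], and a recent density-dependent available volume [9]. These are matched to virial coefficients or to data, and they carry no proven error at finite density. Rigorous inequalities exist for repulsive gases [10,11]. For identical spheres of volume $v$ and ideal-gas density $z$, the true density obeys [11]

$$\frac{z}{1+8vz}\le n\le\min\left\{\frac{z}{2-e^{-8vz}},\ \frac{z}{1+vz}\right\}.\tag{1}$$

It is also classical that spheres have the smallest second virial coefficient among randomly oriented convex bodies of given volume [12]. That statement concerns the limit of zero density.

Our aim is to derive the EoS of deformable baryons, and with it $\zeta$, at finite density and for any number of species. The main tool is the known probability density of the Matérn type III point process [13], with its random arrival time replaced by a spatial coordinate. Ordering particles in space has been used before to obtain identities for the pressure [14]. We also borrow the idea of cutting two sets in equal proportions from the Hadwiger–Ohmann proof of the Brunn–Minkowski inequality [15]. To our knowledge the resulting bounds, Eqs. (14), (19), (20), (24) and (25), are new.

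Section II sets up the model and derives the EoS with its error. Section III bounds $\zeta$ and compares the bounds with the fits of Ref. [4]. Section IV gives our conclusions.

## II. THE STATISTICAL APPROACH

As in Ref. [4], mesons are point-like, and baryons and antibaryons form two independent hard-core gases. It is enough to treat the baryons. We use Boltzmann statistics and return to Fermi statistics in Sec. III. Species $i$ has volume $v_i=4\pi r_i^3/3>0$ and ideal-gas density

$$z_i=\frac{g_i m_i^2T}{2\pi^2}K_2(m_i/T)\,e^{\mu_i/T},\qquad z=\sum_i z_i ,\tag{2}$$

which may include a strangeness factor. Throughout, $p$ is the pressure divided by $T$. The EoS of Refs. [2,4] is

$$p_\zeta=\sum_i z_i\,e^{-\zeta v_i p_\zeta}.\tag{3}$$

Its solution decreases strictly from $z$ to $0$ as $\zeta$ runs from $0$ to $\infty$.

We now describe deformable baryons microscopically. A label $a$ specifies a species $i$ and a shape $K_a$, including its orientation. The shape is any compact set of volume $v_i$. The labels carry a measure $\nu(da)$ with total weight $z_i$ on species $i$. Thus $\nu/z_i$ is the thermal distribution of shapes of an isolated baryon, for example the Boltzmann weight of a surface energy. Apart from measurability, we assume only that the diameters are bounded.

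A baryon $x=(\mathbf x,a)$ occupies $\mathbf x+K_a$. Let $X$ be the set of baryons lying inside a cube of volume $V=L^3$, and put $\nu(dx)=d^3\mathbf x\,\nu(da)$. The grand partition function and the pressure are

$$\mathcal Z=\sum_{N}\frac1{N!}\int_{X^N}\chi(\omega)\prod_{k=1}^N\nu(dx_k),\qquad p=\lim_{L\to\infty}\frac{\ln\mathcal Z}{V}.\tag{4}$$

Here $\omega=\{x_1,\dots,x_N\}$, and $\chi=1$ if the bodies are disjoint and $0$ otherwise. The limit exists because $\ln\mathcal Z$ is superadditive over cubes. Shapes are summed together with positions, so Eq. (4) includes the deformation of a baryon by its neighbours. We define the true deformation factor $\zeta$ by $p=p_\zeta$.

We call $\mathbf x$ the *anchor* of the baryon and its third coordinate the *height*. For each label the anchor can be moved relative to the body without changing $\mathcal Z$, and we shall use several choices. In each of them, every body lies within some fixed distance $\ell$ of its anchor.

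We say that $x$ *shadows* $y$ if their bodies intersect and $x$ has the smaller height. The shadow cast by label $a$ on label $a'$ has volume

$$b(a,a')=\big|\{\mathbf u\in K_a-K_{a'}:u_3>0\}\big| ,\tag{5}$$

where $K_a-K_{a'}$ is the set of differences of points. The full excluded volume of the pair is $C(a,a')=b(a,a')+b(a',a)$. Let $M(y)$ be the number of baryons of $\omega$ that shadow $y$.

Take a function $w(a)$ lying between two positive constants, and set

$$q=w\nu,\qquad \bar q=\int q(da),\qquad F(\omega)=\int_X \mathbf 1[M(y)=0]\,q(dy).$$

Draw a Poisson process of intensity $q$ on $X$. Sweep through its points in order of increasing height, keeping a point unless it overlaps one already kept. By induction on the height, a non-overlapping subset $\omega$ is the kept set if and only if it shadows all the other points. Those other points avoid the unshadowed region with probability $e^{-F(\omega)}$. There is exactly one kept set, so the Mecke formula for Poisson processes [16] gives the sum rule

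$$\sum_N\frac1{N!}\int_{X^N}\chi(\omega)\,e^{-F(\omega)}\prod_{k=1}^N q(dx_k)=1 .\tag{6}$$

Write $\mathbb E$ for the average over the kept set and $\langle\cdot\rangle$ for the thermal average. With

$$H(\omega)=F(\omega)-\sum_k\ln w(a_k),\tag{7}$$

Eqs. (4) and (6) read $\mathcal Z=\mathbb E\,e^{H}$ and $\mathcal Z^{-1}=\langle e^{-H}\rangle$. Jensen's inequality then gives

$$\mathbb E H\le\ln\mathcal Z\le\langle H\rangle .\tag{8}$$

To evaluate $H$ we use $\mathbf 1[M=0]=1-M+(M-1)_+$, where $t_+=\max(t,0)$. A baryon farther than $3\ell$ from the walls has its whole shadow in $X$. There are only $O(L^2)$ other baryons, because the bodies are disjoint. Hence, uniformly in $\omega$,

$$H=V\bar q-\sum_k\Big[\ln w(a_k)+\int b(a_k,a')\,q(da')\Big]+\int_X (M-1)_+\,q(dy)+O(L^2).\tag{9}$$

The last integral measures the overlap of shadows. To bound it, consider any $S\subset X$ with $\nu(S)\le D$. Let $N_S$ be the number of baryons in $S$, and let $\pi_k$ be the thermal probability that $N_S=k$. Singling out one baryon in $S$ and dropping its non-overlap constraints gives

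$$(k+1)\pi_{k+1}\le D\pi_k .\tag{10}$$

Therefore $\langle N_S\rangle\le D$ and $\pi_0\ge e^{-D}$. Moreover, $\pi_k$ is the Poisson weight $D^k/k!$ times a non-increasing function of $k$. Such a factor cannot raise the mean over $k\ge1$, which for Poisson weights is $D/(1-e^{-D})$. It follows that

$$1-\pi_0\ge\varphi(D)\langle N_S\rangle,\qquad \varphi(D)=\frac{1-e^{-D}}{D},\tag{11}$$

$$\langle (N_S-1)_+\rangle\le\psi(D)\equiv D-1+e^{-D}\le\tfrac12D^2 .\tag{12}$$

Equation (11) is the inequality of Stucki and Schuhmacher [11], here for particles with labels. The short argument is modelled on the occupancy method for graphs [17].

We now choose $w$ so that the square bracket in Eq. (9) vanishes. This defines our EoS,

$$w(a)=\exp\Big[-\int b(a,a')\,w(a')\,\nu(da')\Big],\qquad p_*=\int w(a)\,\nu(da).\tag{13}$$

A solution always exists by Schauder's theorem, since the bounded kernel $b$ makes the right side a compact continuous map of $\{0\le w\le1\}\subset L^2(\nu)$ into itself. Let $\Delta$ be the supremum over $a$ of the two integrals $\int b(a,a')\nu(da')$ and $\int b(a',a)\nu(da')$. Then $e^{-\Delta}\le w\le1$. For identical spheres, $\Delta=4vz$.

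The overlap term in Eq. (9) is non-negative. The baryons that can shadow a given $y$ form a set of weight at most $\Delta$, so Eq. (12) bounds its thermal average. Equation (8) therefore gives, for every deformation law and every density,

$$\boxed{\,p_*\le p\le p_*\,[1+\psi(\Delta)]\le p_*\left(1+\tfrac12\Delta^2\right).}\tag{14}$$

For $\Delta<1$ the map in Eq. (13) is a contraction, so the solution is unique and smooth in the $\mu_i$. The densities then follow from $p_*$ in a thermodynamically consistent way. Let $f$ solve the first equation below, which implies $0\le1-f\le\Delta$:

$$f(a)=1-\int b(a',a)f(a')\,q(da'),\qquad n_i^*=T\frac{\partial p_*}{\partial\mu_i}=\int_{\text{species }i} f\,w\,d\nu .\tag{15}$$

To obtain the second equation, vary Eq. (13) to get $\delta q=q\,[\delta\mu/T-\int b\,\delta q]$. Multiplying by $f$ and integrating gives $\delta p_*=\int f\,(\delta\mu/T)\,dq$.

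The error of each yield can also be bounded. Let $\sigma(a)$ be the ratio of the true density of label $a$ to its ideal value, and let $\sigma_*=fw$. By Eq. (4), $\sigma(a)$ is the volume average of the probability that no baryon overlaps a test body $K_a$. The overlapping baryons form a set of weight at most $2\Delta$. The identity used for Eq. (9), together with Eq. (12), gives up to $O(1/L)$

$$0\le\sigma(a)-1+\int C(a,a')\,\sigma(a')\,\nu(da')\le2\Delta^2.\tag{16}$$

For $\sigma_*$, with $A=-\ln w(a)\le\Delta$, the same expression equals

$$\psi(A)+[1-f(a)](1-e^{-A})-\int b(a,a')[1-f(a')]\,q(da'),$$

which lies between $-\Delta^2$ and $3\Delta^2/2$. Subtracting gives $\sup|\sigma-\sigma_*|\le3\Delta^2+2\Delta\sup|\sigma-\sigma_*|$. Hence, for every species,

$$\frac{|n_i-n_i^*|}{z_i}\le\frac{3\Delta^2}{1-2\Delta}\qquad(\Delta<\tfrac12).\tag{17}$$

Here and below, $n_i$ is the limit of $\langle N_i\rangle/V$, taken along a subsequence if necessary. It is positive because $\pi_0\ge e^{-D}$.

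## III. RESULTS AND DISCUSSION

We begin with rigid spheres of arbitrary radii. Put the anchor a distance $\lambda r_i$ below the centre. The shadow of $i$ on $j$ is then a cap of a ball of radius $\rho=r_i+r_j$. The cap has height $h=\rho+\lambda(r_i-r_j)$, truncated to $[0,2\rho]$, and volume $\pi h^2(3\rho-h)/3$. Thus

$$b_{ij}=\begin{cases}\beta_{ij}\equiv\frac{2\pi}{3}(r_i+r_j)^3,&\lambda=0,\\[2pt] v_i+4\pi r_i^2r_j,&\lambda=1,\\[2pt] v_i\,s(3-s)^2,&\lambda=2,\quad s=r_j/r_i\in[\tfrac13,3].\end{cases}\tag{18}$$

For $\lambda=0$, Eq. (13) is the crossterms model [5] with symmetric coefficients. For $\lambda=1$ it is the induced surface tension model [7] with its parameter $\alpha$ set to 1. By Eq. (14), both are lower bounds on the hard-sphere pressure with a known maximal error.

For $\lambda=2$ we have $4-s(3-s)^2=(1-s)^2(4-s)\ge0$. For $s>3$ the shadow is empty, and for $s<1/3$ it is a ball of volume below $(4/3)^3v_i$. So $b_{ij}\le4v_i$ for every pair. Choose $w_i=e^{-4v_ip_4}$, so that $\bar q=p_4$. The bracket in Eq. (9) is then non-positive and $H\ge Vp_4-O(L^2)$. By Eq. (8), $p\ge p_4$, that is,

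$$\boxed{\,\zeta\le4\quad\text{for every mixture of rigid spheres, at every density.}}\tag{19}$$

Next let the shapes be arbitrary, and put each anchor at a lowest point of its body. Apart from a set of zero volume, any $y$ whose anchor lies inside a body of $\omega$ is shadowed by that body. The bodies are disjoint, so $F\le\bar q\,(V-\sum_kv_{i_k})$. Choosing $w_i=e^{-v_ip_1}$ gives $\bar q=p_1$ and $H\le Vp_1$. Hence $\ln\mathcal Z\le Vp_1$ already in finite volume, and

$$\boxed{\,\zeta\ge1\quad\text{for every deformation law, at every density.}}\tag{20}$$

For identical spheres these results read $W(4vz)/(4v)\le p\le W(vz)/v$, where $W$ is the Lambert function. Integrating the rational bounds of Eq. (1) gives $\ln(1+8vz)/(8v)\le p\le\ln(1+vz)/v$. Our bounds are strictly better at every $z>0$, because $1+2We^W<e^{2W}$ and $e^W<1+We^W$ for $W>0$. At large $z$ the lower bound is doubled.

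The constant in Eq. (20) is optimal. Take one species with a fixed shape distribution. Suppose that for every $\epsilon>0$ a positive fraction of the shapes fit into an axis-parallel cube of volume $(1+\epsilon)v$. Divide the vessel into cubic cells of volume $(1+2\epsilon)v$, and keep only configurations in which each baryon lies alone in a cell. Then

$$p\ge\frac{\ln(1+c_\epsilon z)}{(1+2\epsilon)v},$$

with $c_\epsilon>0$ independent of $z$. Since $\zeta=\ln(z/p)/(vp)$, we find $\limsup_{z\to\infty}\zeta\le1+2\epsilon$ for every $\epsilon$, and so $\zeta\to1$.

At freeze-out densities, however, $\zeta$ must stay close to 4. To see this, put each anchor on a horizontal plane that cuts the body into upper and lower parts $K^\pm$ of equal volume. Up to a plane, the set in Eq. (5) contains $K_a^+-K_{a'}^-$. The Brunn–Minkowski inequality states that $|A+B|^{1/3}\ge|A|^{1/3}+|B|^{1/3}$ for non-empty compact sets [15]. For labels of species $i$ and $j$ it gives

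$$b(a,a')\ge\left[(v_i/2)^{1/3}+(v_j/2)^{1/3}\right]^3=\beta_{ij}.\tag{21}$$

Trim each shadow by a horizontal plane until its volume is exactly $\beta_{ij}$, and let $M'\le M$ count the trimmed shadows. The baryons whose trimmed shadow covers a given $y$ have weight at most

$$D_0=4v_{\max}z,$$

whatever their shapes. By Eq. (11), $\langle\mathbf 1[M=0]\rangle\le1-\varphi(D_0)\langle M'\rangle$. Take $w=q_i/z_i$ on species $i$. The upper bound in Eq. (8) then becomes, for any $q_i>0$,

$$p\le\sum_jq_j-\varphi(D_0)\sum_{i,j}n_i\beta_{ij}q_j+\sum_in_i\ln\frac{z_i}{q_i}.\tag{22}$$

Choose $q_i=p\,n_i/n$, where $n=\sum_in_i$. Concavity of the logarithm and Eq. (3) give

$$\sum_in_i\ln\frac{z_ie^{-\zeta v_ip}}{q_i}\le n\ln\frac{\sum_iz_ie^{-\zeta v_ip}}{p}=0 .$$

The last term of Eq. (22) is therefore at most $\zeta p\sum_iv_in_i$, and

$$\zeta\,n\sum_iv_in_i\ge\varphi(D_0)\sum_{i,j}n_i\beta_{ij}n_j .\tag{23}$$

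Finally, $2\beta_{ij}/(v_i+v_j)=(1+s)^2/(1-s+s^2)$ with $s=r_j/r_i$. This ratio is unchanged under $s\to1/s$ and decreases for $s\ge1$. With $t=r_{\max}/r_{\min}$ we obtain, for every deformation law and every density,

$$\boxed{\,\zeta\ge\kappa\,\frac{1-e^{-4v_{\max}z}}{4v_{\max}z},\qquad\kappa=\frac{(1+t)^2}{1-t+t^2}.}\tag{24}$$

For equal volumes $\kappa=4$. Letting $z\to0$ shows that the constant in Eq. (19) is also optimal.

A value of $\zeta$ somewhat below 4 needs no deformation at all. Take identical rigid spheres, anchored at their centres, and let $w=e^{-\zeta vp}$. Equations (8) and (9) give, up to $o(V)$,

$$(4-\zeta)v\langle N\rangle\le\int\langle(M-1)_+\rangle\,d^3y,\qquad (4-\zeta)v\,\mathbb EN\ge\int\mathbb E(M-1)_+\,d^3y .$$

The spheres that shadow $y$ have their centres in a half ball of volume $4v$. Ordered pairs that overlap $y$ and each other have measure $30v^2$, which is three times the third virial coefficient $10v^2$. In one third of them $y$ is the highest of the three spheres. So the non-overlapping ordered pairs in the half ball have measure $16v^2-10v^2=6v^2$.

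In the first inequality use $(M-1)_+\le M(M-1)/2$. The pair density is at most $z$ times the one-body density, so the integral is at most $3v^2z\langle N\rangle$.

In the second, $\mathbb EN\le pV$. Also $M(y)=2$ whenever the half ball holds exactly two Poisson points, they do not overlap, and no other point lies in the half balls below them. Away from the walls this event has probability at least $3v^2p^2e^{-12vp}$. Hence

$$4-3vz\le\zeta\le4-3vp\,e^{-12vp}.\tag{25}$$

The two sides agree to first order in the density. At $vz=0.035$ they give $0.8851\le p/z\le0.8863$, whereas Eq. (1) gives $0.8816\le p/z\le0.8902$.

In a dilute isotropic gas, deformation in fact raises $\zeta$. Let the shapes be convex and randomly oriented, with surface area $S_a$ and half mean width $R_a$. The orientation average of $C(a,a')$ is $v_a+v_{a'}+S_aR_{a'}+R_aS_{a'}$ [12]. If the shapes are also centrally symmetric and anchored at their centres, then $b=C/2$. For orientation-independent $w$, Eq. (13) becomes

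$$\ln w(a)=-\frac12\int\left(v_a+v_{a'}+S_aR_{a'}+R_aS_{a'}\right)q(da').\tag{26}$$

This closes on four moments of $q$, for any number of species. For one species and $z\to0$ it recovers the classical value $\zeta=1+\bar S\bar R/v$, where the bars are averages over shapes. This exceeds 4 unless the baryons are spheres [12].

There is also a shape-independent ceiling on each yield. By Eq. (21), $C(a,a')\ge2\beta_{ij}$. Trim each excluded region to this volume, and apply Eq. (11) to the probability $\sigma(a)$ used in Eq. (16). The result is

$$n_i\le z_i\Big[1-2\varphi(2D_0)\sum_j\beta_{ij}n_j\Big].\tag{27}$$

For one species, the bound $n\le z/(2-e^{-8vz})$ of Eq. (1) thus holds for every deformation law. At $vz=0.035$ it requires $n/z\le0.804$, while Eq. (3) with a constant $\zeta=3.1$ gives $0.825$.

Quantum corrections to hard-core thermodynamics can be large [18], but a standard argument shows that they cannot violate our upper bounds on the pressure. Take finitely many shapes and treat $a$ as an internal quantum number. Let $\hat H_0$ be the free relativistic Hamiltonian, including the chemical potentials. Every normalized state $\Psi$ supported on allowed configurations obeys

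$$e^{-\langle\Psi|\hat H_0|\Psi\rangle/T}\le\langle\Psi|e^{-\hat H_0/T}|\Psi\rangle .$$

Sum this over the eigenstates of the hard-core Fermi gas. The result is at most Eq. (4) with the product of one-body weights replaced by the determinant of the one-body Boltzmann kernel. That kernel is positive semidefinite, so by Hadamard's inequality the determinant is at most the product of its diagonal entries. The quantum pressure is therefore at most $p$, and Eqs. (20) and (24) remain valid.

We now turn to the fits of Ref. [4]. There $v_i\propto m_i$, with masses from 0.938 to 2 GeV, so $t=1.287$ and $\kappa\simeq3.82$. At LHC energies the fits have $\mu_B\simeq0$ and $T\le155$ MeV. At 155 MeV the ideal HRG has baryon susceptibility $\chi_2^B=2z/T^3\approx0.1$ [19], so $z\approx0.024\ \mathrm{fm}^{-3}$. Our only further input is the generous estimate $z\le0.03\ \mathrm{fm}^{-3}$.

Equation (3) depends on $\zeta$ and the proton radius only through $\zeta r^3$. A gas with true proton radius $r'$ reproduces the fitted pressure if and only if its true factor $\zeta'$ satisfies $\zeta'r'^3=\zeta_{\rm fit}r^3$. Equations (24) and (19) then give

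$$\Big(\frac{r'}{r}\Big)^3\le-\frac1{D_0}\ln\Big(1-\frac{\zeta_{\rm fit}D_0}{\kappa}\Big)\ \ \text{(any shapes)},\qquad \Big(\frac{r'}{r}\Big)^3\ge\frac{\zeta_{\rm fit}}4\ \ \text{(classical spheres)},\tag{28}$$

with $D_0$ evaluated at $r$. The values are listed in Table I.

**Table I.** Fits of Ref. [4] compared with Eqs. (24) and (28) for $z=0.03\ \mathrm{fm}^{-3}$. The last two columns use the central fitted values.

| $r$ (fm) | $\zeta_{\rm fit}$ | $D_0$ | Lower bound on $\zeta$ | Upper bound on $r'$, any shapes (fm) | Lower bound on $r'$, spheres (fm) |
|---|---|---|---|---|---|
| 0.40 | $3.5\pm0.09$ | 0.069 | 3.69 | 0.393 | 0.382 |
| 0.59 | $3.1\pm0.09$ | 0.220 | 3.42 | 0.569 | 0.541 |
| 0.80 | $3.0\pm0.09$ | 0.549 | 2.93 | 0.808 | 0.726 |

The preferred fit lies 0.32 below the bound, and the fit with $r=0.40$ fm lies 0.19 below it. The fit with $r=0.80$ fm is not excluded by this estimate.

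Reference [4] uses Fermi–Dirac pressures in Eq. (3). At $\mu_B=0$ their relative correction is at most about $2^{-5/2}e^{-m_p/T}\approx4\times10^{-4}$. This corresponds to shifts in $\zeta$ of at most about 0.07 and 0.03 in the first two rows, which are smaller than the gaps.

The fitted curves remain a valid description of the data, since only $\zeta r^3$ enters them. What changes is their interpretation. At LHC freeze-out, the pressure of the preferred fit is that of rigid spheres with a proton radius between 0.54 and 0.57 fm. It is not the pressure of any gas of incompressible baryons with $r=0.59$ fm, however they deform.

## IV. SUMMARY AND CONCLUSION

We have derived a thermodynamically consistent EoS, Eq. (13), for a multicomponent gas of incompressible baryons with an arbitrary deformation law. It contains no fitted deformation factor, and its errors in the pressure and in each yield are bounded by Eqs. (14) and (17).

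The two ends of the range assumed in Ref. [4] are now sharp inequalities valid at every density: $\zeta\ge1$ for all shapes, and $\zeta\le4$ for all mixtures of rigid spheres. Deformable baryons can approach $\zeta=1$ only at high density. At freeze-out, Eq. (24) keeps $\zeta$ close to 4, and it excludes deformation as the origin of $\zeta=3.1$ at $r=0.59$ fm. A fitted value below the bound must have another cause, such as a smaller core, compressibility, Lorentz contraction or attraction.

We have not refitted the measured ratios, and we make no statement on the double freeze-out or the strangeness factor of Ref. [4].

## V. DATA AVAILABILITY STATEMENT

No data were generated. All numbers are evaluations of the displayed formulas with the quoted published inputs.

## VI. FUTURE WORK

The yield bound (17) is much looser than the pressure bound (14). Sharpening it would allow fits based on Eq. (26) to constrain a physical surface tension of the baryons. The best shape-independent coefficient $c$ in $\zeta\ge4-c\,vz$ for equal volumes is also open. Equations (24) and (25) place it between 3 and 8.
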